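\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\AND{\quad\text{and}\quad}
\newcommand\Ex{\mathsf{E}}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\Gg{\mathcal{G}}
\newcommand\Kk{\mathcal{K}}
\newcommand\Mm{\mathcal{M}}
\newcommand\Uu{\mathcal{U}}
\newcommand\lb{\boldsymbol{\ell}}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}

\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
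\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{exa}[equation]{Example.}

\begin{document}
\title[Recurrence criteria for reflected random walk]
{Exact recurrence criteria for reflected\\ and oscillating random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50; 60J05, 60K05}
\keywords{reflected random walk, oscillating random walk, recurrence,
renewal process, Wiener--Hopf factorization}

\begin{abstract}
We give a necessary and sufficient condition for recurrence of the chain
$X_{n+1}=|X_n-Y_{n+1}|$, where the $Y_n$ are i.i.d.\ with an arbitrary law on
$\R$. It is an integral test on the characteristic function. For $Y_n\ge 0$ it
replaces the quadratic tail condition of Peign\'e and Woess by
$\int_1^\infty(\Ex\min\{Y_1,x\})^{-2}\,dx=\infty$, which is the best possible
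upper bound on the tail. We also prove a criterion of Spitzer's type for
Kemperman's oscillating random walk, on $\Z$ and on $\R$.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sect:intro}

Reflected random walk, familiar from the book of {\sc Feller}~\cite{Fe}, is the
Markov chain $X_{n+1}=|X_n-Y_{n+1}|$ on $[0,\infty)$. Here $Y,Y_1,Y_2,\dots$ are
independent with a common law $\mu\ne\de_0$ on $\R$. We call the chain
\emph{transient} if $X_n\to\infty$ almost surely, and \emph{recurrent} if
$\liminf X_n<\infty$ almost surely. In the second case it is known to be
(topologically) recurrent on its essential classes, see \cite{PW1} and
\cite[\S\S2--3]{KW}. The problem is to decide from $\mu$ which case occurs.

Suppose first that $Y\ge0$, and put $H(x)=\Prob[Y>x]$.
{\sc Peign\'e and Woess}~\cite{PW1}, \cite{PW2} proved recurrence under the
quadratic tail condition $\int_0^\infty H(x)^2\,dx<\infty$. This contains the
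condition $\Ex\sqrt Y<\infty$ of {\sc Smirnov}, and was relaxed by
{\sc Rabeherimanana} to $H(x)\,\Ex(Y;Y\le x)\to0$; we quote both from
{\sc Kloas and Woess}~\cite[\S3]{KW}. For centered $Y$, the condition of
\cite{PW1} is $\Ex\bigl((Y^+)^{3/2}\bigr)<\infty$. None of these is necessary.

Reflected random walk is the absolute value of a special \emph{oscillating
random walk}, a chain on the line that uses one step law on each side of the
origin. On $\Z$, {\sc Kemperman}~\cite{Ke} showed that such a walk is recurrent
if and only if $\sum_n u_1(n)u_2(n)=\infty$, where $u_1,u_2$ are the renewal
sequences of the two ladder height laws. {\sc Rogozin and Foss}~\cite{RF}
applied this to walks attracted to stable laws. {\sc Br\'emont}~\cite{Br}
regards Kemperman's theorem as the analogue of the criterion of {\sc Chung and
Fuchs}~\cite{CF}, and asks for an analogue of the integral test of
{\sc Spitzer}~\cite{Sp}. On $\R$, {\sc Menshikov, Petritis and Wade}~\cite{MPW}
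treated one-sided and symmetric densities of power type.
{\sc Vysotsky}~\cite{Vy} extended the quadratic tail condition to oscillating
walks on $\R$, after work of {\sc Vo}~\cite{Vo} on $\Z$.

Our main result, Theorem \ref{thm:main}, settles the problem for every $\mu$.
Write
$$
\psi(t)=1-\Ex(e^{itY})=|\psi(t)|\,e^{-i\theta(t)}\,,\qquad|\theta(t)|\le\pi/2\,.
$$
Then reflected random walk is recurrent if and only if
\begin{equation}\label{eq:main}
\int_{0+}\exp\left(\frac1\pi\;\mathrm{p.v.}\!\int_{-1}^1
\frac{\theta(s)}{s-t}\,ds\right)\frac{dt}{|\psi(t)|}=\infty\,,
\end{equation}
where $\int_{0+}$ is the integral over $(0,\ep)$ for small $\ep>0$. For $Y\ge0$
the test becomes $\int_{0+}|\psi|^{-2}=\infty$. That special case is known when
$Y$ is integer valued, see \cite{Ke} and \cite{Br}.

The test has explicit consequences. For $Y\ge0$, the walk is recurrent if
\begin{equation}\label{eq:tail}
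\int_1^\infty\frac{dx}{m(x)^2}=\infty\,,\quad\text{where}\quad
m(x)=\Ex\min\{|Y|,x\}\,.
\end{equation}
This is strictly weaker than the three conditions for $Y\ge0$ quoted above, and
no weaker upper bound on $H$ suffices (\S\ref{sect:tails}). For centered $Y$,
the same condition with $\Ex\bigl(Y^+\min\{Y^+,x\}\bigr)$ in place of $m(x)$ is
sufficient, and it is necessary if $Y^-$ is square integrable
(\S\ref{sect:general}).

Our second result, Theorem \ref{thm:spitzer}, is a test of the kind that
Br\'emont asks for. An oscillating walk whose steps towards the origin have laws
$\mu_1$ and $\mu_2$ is transient if and only if both laws have infinite mean and
\begin{equation}\label{eq:spitzer}
\int_{0+}\re\frac1{1-\wh\mu_1(t)}\;\re\frac1{1-\wh\mu_2(t)}\;dt<\infty\,.
\end{equation}
To our knowledge this is new even on $\Z$. We prove it there in
\S\ref{sect:lattice}, and pass to $\R$ by random rounding in
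\S\ref{sect:nonlattice}.

Several ideas are borrowed. The reduction to two renewal processes in
\S\ref{sect:renewal} is that of \cite{Ke} and \cite{Br}, carried over to $\R$
by a two-parameter form of the arguments of \cite{CF}. Symmetrizing a renewal
measure to get a positive Fourier transform goes back to {\sc Feller and
Orey}~\cite{FO}. The use of second differences of the Green function is
Spitzer's, and is stressed in \cite{Br}. The ladder embedding in
\S\ref{sect:general} is taken from \cite{PW1}, where it is credited to
{\sc Benda}. Two lemmas on truncated moments, which are independent of the
probabilistic arguments, are proved in the Appendix (\S\ref{sect:appendix}).

\section{The pair of renewal processes}\label{sect:renewal}

The letters $c,C$ denote positive constants that may depend on the step laws,
and $A\asymp B$ means $cB\le A\le CB$. Besides $\psi$ and $m$ we use
$v(x)=\Ex\min\{Y^2,x^2\}$. For every $\mu\ne\de_0$ we have $m(x)=o(x)$ as
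$x\to\infty$, and for small $t>0$
\begin{equation}\label{eq:basic}
c\,t^2\le\re\psi(t)\le2t^2\,v(1/t)\AND|\psi(t)|\le2t\,m(1/t)\,.
\end{equation}

Until the end of \S\ref{sect:tails}, all step laws are carried by $[0,\infty)$
and differ from $\de_0$. Let $\mu_1,\mu_2$ be two such laws, with associated
functions $\psi_k,H_k,m_k,v_k$. Let $(S_i)$ and $(T_j)$ be independent random
walks from $0$ with these step laws, and put $D(i,j)=T_j-S_i$. The
\emph{oscillating random walk} from $x\in\R$ is
$$
Z_n=x+D(i_n,j_n)\,,\qquad
(i_{n+1},j_{n+1})=\begin{cases}(i_n+1,j_n)\,,&\text{if }Z_n\ge0\,,\\
(i_n,j_n+1)\,,&\text{if }Z_n<0\,,\end{cases}
$$
with $i_0=j_0=0$. Every step uses a fresh increment, so $(Z_n)$ is a Markov
chain. If $\mu_1=\mu_2=\mu$, then $|Z_n|$ is reflected random walk. Recurrence
and transience of $(Z_n)$ are defined through $|Z_n|$, as in
\S\ref{sect:intro}.

Write $\mu^{(n)}$ for convolution powers, and $\check\sigma(B)=\sigma(-B)$. For
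$0<r\le1$ set
$$
\Uu_k^r=\sum_{n\ge0}r^n\mu_k^{(n)}\,,\qquad
\Gg^r=\check\Uu_1^r*\Uu_2^r\,,\qquad\Kk^r=\Uu_1^r*\Uu_2^r\,.
$$
The superscript is dropped when $r=1$. The steps of $(S_i)$ up to the first
passage above $x>0$, each truncated at $x$, have their sum in $[x,2x]$, and
likewise for $(T_j)$. Wald's identity thus gives the well-known bounds
\begin{equation}\label{eq:wald}
x/m_k(x)\le\Uu_k([0,x])\le2x/m_k(x)\,.
\end{equation}
In particular, $\Kk$ is a Radon measure.

For an interval $I$, let $\Lambda(I)=\{p\in\N_0^2:D(p)\in I\}$, so that
$$
\Gg^r(I)=\Ex\sum_{(i,j)\in\Lambda(I)}r^{i+j}\,.
$$
Order $\N_0^2$ coordinatewise. Since $D$ is non-increasing in $i$ and
non-decreasing in $j$, both $D(p\wedge q)$ and $D(p\vee q)$ lie between $D(p)$
and $D(q)$. Hence $\Lambda(I)$ is closed under $\wedge$ and $\vee$, and if it is
non-empty, it has a least element $\tau(I)$. The event $[\tau(I)=p]$ is
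determined by $(D(q))_{q\le p}$. The shifted array $D_p(q)=D(p+q)-D(p)$ is
independent of those variables and has the law of $D$. Conditioning on
$\tau(I)$, we get
\begin{equation}\label{eq:max}
\Gg(I)\le\Gg\bigl((-\de,\de)\bigr)\,,\quad\text{if $I$ has length less than }\de\,.
\end{equation}

\begin{pro}\label{pro:dichotomy}
{\rm(a)} If $\Gg\bigl((-\de,\de)\bigr)<\infty$ for some $\de>0$, then $\Gg$ is a
Radon measure, $(Z_n)$ is transient from every starting point, and $\mu_1,\mu_2$
both have infinite mean.\\[3pt]
{\rm(b)} Otherwise, $\liminf|Z_n|\le|x|$ almost surely for every starting point
$x$, so that $(Z_n)$ is recurrent.
\end{pro}

\begin{proof}
(a) By \eqref{eq:max}, $\Gg([-y,y])\le Cy$ for $y\ge1$. Thus $\Lambda(I)$ is
a.s.\ finite for bounded $I$. The points $(i_n,j_n)$ are distinct, so
$|Z_n|\to\infty$. By \eqref{eq:wald},
$$
\frac{y^2}{m_1(y)\,m_2(y)}\le\Uu_1([0,y])\,\Uu_2([0,y])\le\Gg([-y,y])\le Cy\,.
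$$
Since $m_k(y)=o(y)$, neither $m_1$ nor $m_2$ is bounded.

(b) Fix $\de>0$, and suppose that $\Lambda\bigl((-2\de,2\de)\bigr)$ is finite
with positive probability. Then for some $K\in\N$ it is contained in $[0,K]^2$
with probability $\beta>0$. Call $p$ \emph{late} if $|D(p)|<\de$ and
$|D_p(q)|\ge2\de$ for all $q\notin[0,K]^2$. The expected number of late points is
$\beta\,\Gg\bigl((-\de,\de)\bigr)=\infty$. But if $p,p'$ are late, then
$|D(p\vee p')|<\de$, so that $(p\vee p')-p$ and $(p\vee p')-p'$ lie in $[0,K]^2$.
Thus $p$ and $p'$ differ by at most $K$ in each coordinate, and there are at most
$(K+1)^2$ late points. This is a contradiction.

Hence a.s.\ there are infinitely many $(i,j)$ with $|D(i,j)|<2\de$. Along them
$\min\{i,j\}\to\infty$, because $S_i$ and $T_j$ tend to $\infty$. Given such a
pair, let $n$ be the last time with $(i_n,j_n)\le(i,j)$. Either $i_n=i$ and
$0\le Z_n\le x+D(i,j)$, or $j_n=j$ and $x+D(i,j)\le Z_n<0$. In both cases
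$n\ge\min\{i,j\}$ and $|Z_n|\le|x|+2\de$. Now let $\de\to0$.
\end{proof}

Let $\sigma$ be a finite measure on $\R$ with $\wh\sigma\ge0$. The function
$\Delta(x)=(1-|x|)^+$ satisfies $\wh\Delta\ge0$ on $\R$ and $\wh\Delta\ge1/2$ on
$[-1,1]$. Parseval's relation, applied to $\Delta(x/a)$ and to $\wh\Delta(x/a)$,
gives
\begin{equation}\label{eq:parseval}
\sigma([-a,a])\asymp a\int_0^{1/a}\wh\sigma(t)\,dt\qquad(a>0)\,,
\end{equation}
with absolute constants. Put
$$
f_k^r=\re\frac1{1-r\wh\mu_k}\AND
\Mm^r=(\Uu_1^r+\check\Uu_1^r)*(\Uu_2^r+\check\Uu_2^r)
=\Gg^r+\check\Gg^r+\Kk^r+\check\Kk^r\,.
$$
For $r<1$, the Fourier transform of $\Uu_k^r+\check\Uu_k^r$ is $2f_k^r>0$, and
that of $\Mm^r$ is $4f_1^rf_2^r$. By \eqref{eq:wald} and \eqref{eq:parseval},
\begin{equation}\label{eq:small}
\int_0^\eta f_k^r(t)\,dt\le\frac{C}{m_k(1/\eta)}\qquad(\eta>0\,,\ r<1)\,.
\end{equation}

\begin{lem}\label{lem:abel}
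Let $\ep>0$. Then $(Z_n)$ is transient if and only if
$$\limsup_{r\uparrow1}\int_0^\ep f_1^r(t)f_2^r(t)\,dt<\infty\,.$$
\end{lem}

\begin{proof}
By \eqref{eq:parseval} and monotone convergence, the condition says that
$\Mm([-1/\ep,1/\ep])<\infty$. As $\Kk$ is Radon, this means
$\Gg([-1/\ep,1/\ep])<\infty$. Apply Proposition \ref{pro:dichotomy}.
\end{proof}

The task is to remove the limit in $r$. This cannot be done by a formal
interchange: if $\mu_1=\de_1$, then $f_1=1/2$ and $f_1f_2$ is integrable near
$0$, although the walk is recurrent.

\section{The lattice case}\label{sect:lattice}

In this section each $\mu_k$ is carried by $\N_0$, and its support has greatest
common divisor $1$. Thus $\psi_k\ne0$ on $(0,\pi]$. We write $\sigma(n)$ for
$\sigma(\{n\})$. Proposition \ref{pro:dichotomy} is now Kemperman's criterion:
the walk is recurrent if and only if $\Gg(0)=\sum_n\Uu_1(n)\,\Uu_2(n)=\infty$.

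\begin{lem}\label{lem:difference}
For $x\in\N$ and $r<1$,
$$
\sum_{n<x}\Uu_1^r(n)\,\Uu_2^r(n)\le2\Gg^r(0)-\Gg^r(x)-\Gg^r(-x)\,.
$$
\end{lem}

\begin{proof}
For $y\in\Z$ let $h(y)=\sum_{i,j}r^{i+j}\,\Prob[\tau(\{y\})=(i,j)]\le1$.
Conditioning on $\tau(\{y\})$ gives $\Gg^r(y)=h(y)\,\Gg^r(0)$. In the same way,
the points $(i,j)\in\Lambda(\{0\})$ with $(i,j)\ge\tau(\{x\})$ contribute
$$
h(x)\,\Gg^r(-x)=h(x)h(-x)\,\Gg^r(0)
$$
to $\Gg^r(0)$. All these points satisfy $T_j\ge x$. The points with $S_i=T_j<x$
contribute the sum in the statement. So that sum is at most
$\bigl(1-h(x)h(-x)\bigr)\Gg^r(0)$. Finally, $1-h(x)h(-x)\le2-h(x)-h(-x)$.
\end{proof}

\begin{lem}\label{lem:limit}
If $\mu_2$ has infinite mean, then for all $x\in\N$,
$$
\sum_{n<x}\Uu_1(n)\,\Uu_2(n)\le\Kk(x)+\frac8\pi\int_0^\pi f_1(t)f_2(t)\,dt\,.
$$
\end{lem}

\begin{proof}
For $1/2\le r<1$, Fourier inversion of $\Mm^r(0)-\Mm^r(x)$ yields
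$$
2\Gg^r(0)-\Gg^r(x)-\Gg^r(-x)+2\Kk^r(0)-\Kk^r(x)
=\frac4\pi\int_0^\pi(1-\cos xt)\,f_1^rf_2^r\,dt\,.
$$
Let $\eta>0$ be small. On $(0,\eta]$ we have
$f_1^r\le1/(r\re\psi_1)\le C/t^2$ by \eqref{eq:basic}. By \eqref{eq:small}, this
interval contributes at most $Cx^2/m_2(1/\eta)$ to the integral, uniformly in
$r$. On $[\eta,\pi]$, $f_k^r\to f_k$ uniformly. Insert Lemma
\ref{lem:difference}, let $r\uparrow1$, and then let $\eta\to0$, so that
$m_2(1/\eta)\to\infty$.
\end{proof}

The term $\Kk(x)$ has no counterpart in Spitzer's argument for ordinary random
walk. We control it with the two lemmas of the Appendix.

\begin{thm}\label{thm:lattice}
If $\mu_1$ and $\mu_2$ have infinite mean and \eqref{eq:spitzer} holds, then
$(Z_n)$ is transient.
\end{thm}

\begin{proof}
The integral in Lemma \ref{lem:limit} is finite. If the walk were recurrent,
that lemma would give $\Kk(x)\to\infty$. By \eqref{eq:wald},
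$$
\sum_{n\le x}\Kk(n)\le\Uu_1([0,x])\,\Uu_2([0,x])\le\frac{4x^2}{m_1(x)\,m_2(x)}\,,
$$
and so $m_1(x)\,m_2(x)=o(x)$. Lemmas \ref{lem:growth} and \ref{lem:lower} then
show that $\int_{0+}f_1f_2=\infty$, contrary to \eqref{eq:spitzer}.
\end{proof}

\section{The non-lattice case}\label{sect:nonlattice}

We now remove all arithmetic assumptions. The following two theorems cover
lattice and non-lattice laws alike.

\begin{thm}\label{thm:spitzer}
Let $\mu_1,\mu_2\ne\de_0$ be laws on $[0,\infty)$. The oscillating random walk
is transient if both have infinite mean and \eqref{eq:spitzer} holds. In all
other cases it is recurrent.
\end{thm}

\begin{proof}
By Proposition \ref{pro:dichotomy}, the walk is either recurrent or transient,
and in the transient case both means are infinite. In that case
\eqref{eq:spitzer} follows from Lemma \ref{lem:abel} and Fatou's lemma.

Conversely, assume the two conditions. After a change of scale,
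$\mu_k\bigl((0,1)\bigr)>0$ for $k=1,2$. Let $Y$ have law $\mu_k$, let $\xi$ be
independent and uniform on $(0,1)$, and let $\wt\mu_k$ be the law of
$\wt Y=\lfloor Y+\xi\rfloor$. Then $|\wt Y-Y|\le1$ and $\Ex(\wt Y-Y\mid Y)=0$.
Thus $\wt\mu_k$ has infinite mean, $\wt\mu_k(1)>0$, and by Taylor's formula
$|\wt\psi_k(t)-\psi_k(t)|\le t^2/2$.

Put $w=1-r+r\psi_k(t)$ and $\wt w=1-r+r\wt\psi_k(t)$. By \eqref{eq:basic} there
is $\ep>0$ such that, for $0<t\le\ep$ and $1/2\le r\le1$,
$$
|w-\wt w|\le t^2/2\le C\min\{\re w\,,\re\wt w\}\,.
$$
Hence $\re w\asymp\re\wt w$ and $|w|\asymp|\wt w|$. As
$f_k^r(t)=|w|^{-2}\re w$, we obtain $f_k^r(t)\asymp\wt f_k^r(t)$, uniformly in
these $t$ and $r$. The case $r=1$ shows that $\wt\mu_1,\wt\mu_2$ satisfy
\eqref{eq:spitzer}, so their walk is transient by Theorem \ref{thm:lattice}.
The case $r<1$ and Lemma \ref{lem:abel} transfer transience to $\mu_1,\mu_2$.
\end{proof}

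For equal laws there is a simpler form of the test, which needs only
\S\ref{sect:renewal}.

\begin{thm}\label{thm:positive}
Let $Y\ge0$. Reflected random walk is recurrent if
$\int_{0+}|\psi(t)|^{-2}\,dt=\infty$, and transient otherwise.
\end{thm}

\begin{proof}
Take $\mu_1=\mu_2=\mu$. For $r<1$ the transform of $\Gg^r$ is
$|1-r+r\psi|^{-2}$. It tends to $|\psi|^{-2}$ as $r\uparrow1$, and it is at most
$r^{-2}|\psi|^{-2}$ because $\re\psi\ge0$. By \eqref{eq:parseval} and Fatou's
lemma, $\Gg([-1/\ep,1/\ep])$ is finite exactly when $\int_0^\ep|\psi|^{-2}$ is.
Apply Proposition \ref{pro:dichotomy}.
\end{proof}

\section{Tail conditions}\label{sect:tails}

We still assume $Y\ge0$. Call $\mu$ \emph{regular} if the last bound in
\eqref{eq:basic} can be reversed, that is, $|\psi(t)|\ge c\,t\,m(1/t)$ for small
$t>0$.

\begin{lem}\label{lem:regular}
Each of the following implies that $\mu$ is regular.\\[3pt]
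{\rm(i)} There are $q<1<a$ with $H(ax)\le q\,H(x)$ for all large $x$.\\
{\rm(ii)} On some half-line, $\mu$ has a non-increasing density.\\
{\rm(iii)} $\mu$ is carried by $\N_0$, and $\mu(n)$ is eventually non-increasing.
\end{lem}

\begin{proof}
Let $x=1/t$ be large. We have $t\,m(x)=t\,\Ex(Y;Y\le x)+H(x)$ and
$$
(\sin1)\,t\,\Ex(Y;Y\le x)\le\Ex(\sin tY;Y\le x)\le|\psi(t)|+H(x)\,.
$$
So it suffices to show $\re\psi(t)\ge c\,H(x)$. In case (i) this follows from
$$\re\psi(t)\ge\bigl(1-\cos(1/a)\bigr)\bigl(H(x/a)-H(x)\bigr)\,.$$
In case (ii), the restriction of $\mu$ to $(x,\infty)$ is a mixture of uniform
laws on intervals $(x,zx)$, and $\int_1^z(1-\cos y)\,dy\ge c\,(z-1)$ for all
$z>1$. In case (iii), add to $Y$ an independent variable that is uniform on
$(-\frac12,\frac12)$, and argue as in (ii). The new tail is at least $H/2$, and
$\re\psi$ changes by at most $t^2/2\le C\re\psi(t)$.
\end{proof}

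\begin{thm}\label{thm:tail}
Let $Y\ge0$.\\[3pt]
{\rm(a)} If \eqref{eq:tail} holds, then reflected random walk is recurrent.\\
{\rm(b)} If \eqref{eq:tail} fails and $\mu$ is regular, then it is transient.\\
{\rm(c)} If \eqref{eq:tail} fails, then there is a random variable $Y'$ with
$0\le Y'\le Y$ whose reflected random walk is transient.
\end{thm}

\begin{proof}
For (a) and (b), use Theorem \ref{thm:positive} with \eqref{eq:basic}, resp.\
regularity, and substitute $x=1/t$. For (c), take $Y'=\xi Y$ with $\xi$
independent and uniform on $(0,1)$. Its density $y\mapsto\Ex(1/Y;Y>y)$ on
$(0,\infty)$ is non-increasing, and $\Ex\min\{Y',x\}\ge m(x)/2$. Thus (b) applies
to $Y'$.
\end{proof}

By (c), every sufficient condition for recurrence that is inherited by laws
with smaller tails implies \eqref{eq:tail}. For the quadratic tail condition this
is also clear from $m(x)^2\le x\int_0^xH^2$. Rabeherimanana's condition is
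covered too, in a weakened form.

\begin{lem}\label{lem:rabe}
If $H(x)\,\Ex(Y;Y\le x)$ is bounded, then \eqref{eq:tail} holds.
\end{lem}

\begin{proof}
Suppose that \eqref{eq:tail} fails. As $m$ is non-decreasing, $x/m(x)^2\to0$. Let
$a(x)=xH(x)/m(x)\in[0,1]$, so that $d\log m=a\,dx/x$. The hypothesis reads
$a(1-a)\le Cx/m^2$. Since $a$ has no upward jumps, it follows that $a\to0$ or
$a\to1$. In the first case $m(x)=O(x^{1/4})$, which contradicts $x/m^2\to0$. In
the second case $m(x)\ge cx^{3/4}$ for large $x$, whence $1-a=O(x^{-1/2})$. Then
$\log(x/m(x))$ stays bounded, which contradicts $m(x)=o(x)$.
\end{proof}

\begin{exa}\label{ex:log}
Let $H(x)\asymp x^{-1/2}(\log x)^b$. Then $\mu$ is regular by Lemma
\ref{lem:regular}(i), and $m(x)\asymp x^{1/2}(\log x)^b$. So the walk is recurrent
if and only if $b\le1/2$. The quadratic tail condition requires $b<-1/2$, and
Rabeherimanana's requires $b<0$. Transience for $b>1/2$ was shown in \cite{PW1},
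\cite{PW2} for monotone weights or densities.
\end{exa}

Some regularity is needed in Theorem \ref{thm:tail}(b). Given any function
$h(x)\to0$, {\sc Shepp}~\cite{Sh} constructs a symmetric variable $V$ that
generates a recurrent ordinary random walk and has $\Prob[V>x]\ge h(x)$ for large
$x$. For $Y=|V|$, the Chung--Fuchs criterion gives
$\int_{0+}1/\re\psi=\infty$. Since $|\psi|^2\le2\re\psi$, reflected random walk is
recurrent. Thus no lower bound on $H$ alone forces transience.

For two different laws, the role of \eqref{eq:tail} is played by
\begin{equation}\label{eq:J}
J=\int_1^\infty\frac{v_1(x)\,v_2(x)}{x^2\,m_1(x)^2\,m_2(x)^2}\,dx\,.
\end{equation}

\begin{cor}\label{cor:J}
The oscillating random walk is recurrent if one of the two means is finite or
$J=\infty$. This is the case whenever $m_1(x)\,m_2(x)=O(x)$. If both laws are
regular with infinite mean and $J<\infty$, then it is transient.
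\end{cor}

\begin{proof}
The first two statements follow from Theorem \ref{thm:spitzer} and Lemmas
\ref{lem:lower} and \ref{lem:growth}. For regular laws, \eqref{eq:basic} gives
$f_k(t)\le Cv_k(1/t)/m_k(1/t)^2$, so $J<\infty$ implies \eqref{eq:spitzer}.
\end{proof}

The hypothesis $\int_0^\infty H_1H_2<\infty$ of \cite[Thm.~3]{Vy} is a special
case, because $m_1(x)\,m_2(x)\le x\int_0^xH_1H_2$ by Chebyshev's integral
inequality. (That paper also identifies the set of topologically recurrent
points, which we do not discuss for $\mu_1\ne\mu_2$.)

\section{General reflected random walk}\label{sect:general}

From now on $\mu\ne\de_0$ is any law on $\R$, and $S_n=Y_1+\dots+Y_n$. Let
$\mu_+$ be the law of $S_n$ at the first $n\ge1$ with $S_n\ge0$, and $\mu_-$ the
law of $-S_n$ at the first $n$ with $S_n<0$. Either may be defective. Put
$$
\psi_\pm(z)=1-\int e^{izy}\,\mu_\pm(dy)\,,\qquad\im z\ge0\,.
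$$
The Wiener--Hopf factorization \cite[\S XII.3]{Fe} states that
\begin{equation}\label{eq:WH}
\psi(t)=\psi_+(t)\,\overline{\psi_-(t)}\,,\qquad t\in\R\,.
\end{equation}
In particular $\mu_\pm\ne\de_0$. So $\psi_\pm$ are bounded and continuous for
$\im z\ge0$, and holomorphic with positive real part for $\im z>0$.

\begin{lem}\label{lem:ladder}
Reflected random walk is recurrent if $\int_{0+}|\psi_+(t)|^{-2}\,dt=\infty$, and
transient otherwise.
\end{lem}

\begin{proof}
If $\mu_+$ is defective, then $|\psi_+|\ge c$, and $X_n\ge X_0-S_n\to\infty$.
Otherwise the weak ascending ladder epochs $0=\lb(0)<\lb(1)<\dots$ are finite.
For $\lb(k)\le n<\lb(k+1)$ we have
$X_n=X_{\lb(k)}-(S_n-S_{\lb(k)})\ge X_{\lb(k)}$. Hence $(X_{\lb(k)})$ is reflected
random walk with step law $\mu_+$, and it has the same lower limit as $(X_n)$.
Apply Theorem \ref{thm:positive}.
\end{proof}

The same embedding works on each side of the origin for an oscillating walk with
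two-sided steps. Provided that the two ladder height laws in the direction of the
origin are proper, Theorem \ref{thm:spitzer} applied to them decides recurrence.

The zeros of $\psi$ form a discrete set, on which we put $\theta=0$. The function
$\theta$ is odd and bounded, so the Hilbert transform
$$
\Theta(t)=\frac1\pi\;\mathrm{p.v.}\!\int_{-1}^1\frac{\theta(s)}{s-t}\,ds
$$
exists for almost every $t$. The facts on Poisson integrals and conjugate
functions used below can be found in \cite[Ch.~I--III]{Ga}.

\begin{thm}\label{thm:main}
Let $\mu\ne\de_0$ be any law on $\R$. Reflected random walk is recurrent if
$$
\int_{0+}\frac{e^{\Theta(t)}}{|\psi(t)|}\,dt=\infty\,,
$$
and transient otherwise.
\end{thm}

\begin{proof}
With principal logarithms, let $L=\log\psi_--\log\psi_+$ on the upper half-plane.
Then $\im L$ is harmonic and $|\im L|\le\pi$. At a real point $t$ with
$\psi(t)\ne0$ it has a limit, which is congruent to $\theta(t)$ modulo $2\pi$ by
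\eqref{eq:WH}. As $|\theta|\le\pi/2$, the limit equals $\theta(t)$. So $\im L$ is
the Poisson integral of $\theta$, and for some real $c_0$
$$
L(z)=c_0+\frac1\pi\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\theta(s)\,ds\,.
$$
For $|z|\le1/2$ and $|s|\ge1$, the kernel has modulus at most $3/(1+s^2)$. Hence
\begin{equation}\label{eq:L}
L(z)=\frac1\pi\int_{-1}^1\frac{\theta(s)}{s-z}\,ds+O(1)\,,\qquad
|z|\le1/2\,,\ \im z>0\,.
\end{equation}
Put $z=t+iy$ and let $y\downarrow0$. The real part of the first term on the right
tends to $\Theta(t)$ for almost every $t$. Thus, almost everywhere near $0$,
\begin{equation}\label{eq:ratio}
\frac1{|\psi_+(t)|^2}=\frac1{|\psi(t)|}\,\frac{|\psi_-(t)|}{|\psi_+(t)|}
\asymp\frac{e^{\Theta(t)}}{|\psi(t)|}\,.
\end{equation}
Lemma \ref{lem:ladder} completes the proof.
\end{proof}

For symmetric $\mu$ we have $\Theta=0$, and the test is that of Chung and Fuchs,
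in agreement with \cite[\S5]{PW1}. When $|\psi|$ is almost increasing near $0$,
the singular integral can be replaced by an ordinary one.

\begin{cor}\label{cor:monotone}
Suppose that $|\psi(s)|\le C|\psi(t)|$ for $0<s\le t\le\ep$. Then reflected random
walk is recurrent if and only if
$$
\int_{0+}\exp\left(\frac2\pi\int_t^1\frac{\theta(s)}s\,ds\right)
\frac{dt}{|\psi(t)|}=\infty\,.
$$
\end{cor}

\begin{proof}
For $|w|=1$ we have $1-w^2=2(1-w)-(1-w)^2$ and $|1-w|^2=2\re(1-w)$. Taking
$w=e^{isY}$ gives $|\psi(2s)|\le4|\psi(s)|$. With the hypothesis, this yields
$|\psi(s)|\le C(1+s^2/t^2)\,|\psi(t)|$ for all real $s$ and small $t>0$. The
bounded holomorphic function $\psi_+\psi_-$ has modulus $|\psi|$ on $\R$, so
$$
\log\bigl(\psi_+(it)\,\psi_-(it)\bigr)
\le\frac1\pi\int_\R\frac{t\,\log|\psi(s)|}{s^2+t^2}\,ds\le\log|\psi(t)|+C\,.
$$
Thus $\psi_+(it)\,\psi_-(it)\le C\,|\psi_+(t)|\,|\psi_-(t)|$. On the other hand
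$|\psi_\pm(t)|\le3\psi_\pm(it)$, because $|1-e^{iy}|\le3(1-e^{-y})$ for $y\ge0$.
Together these bounds give $|\psi_\pm(t)|\asymp\psi_\pm(it)$. Hence the quotient
$|\psi_-(t)|/|\psi_+(t)|$ in \eqref{eq:ratio} is comparable with $e^{L(it)}$.
Finally, by \eqref{eq:L},
\[
L(it)=\frac2\pi\int_0^1\frac{s\,\theta(s)}{s^2+t^2}\,ds+O(1)
=\frac2\pi\int_t^1\frac{\theta(s)}s\,ds+O(1)\,.\qedhere
\]
\end{proof}

We turn to the two situations considered in \cite[\S5]{PW1}.

\begin{thm}\label{thm:moments}
{\rm(a)} Suppose that $S_n\to\infty$ almost surely, as is the case when
$\Ex(Y^-)<\Ex(Y^+)\le\infty$. Then reflected random walk is recurrent if and only
if $\int_{0+}|\psi|^{-2}=\infty$. In particular, \eqref{eq:tail} is
sufficient.\\[3pt]
{\rm(b)} Suppose that $\Ex(Y)=0$, and let $g(x)=\Ex\bigl(Y^+\min\{Y^+,x\}\bigr)$.
Then reflected random walk is recurrent if
$$
\int_1^\infty\frac{dx}{g(x)^2}=\infty\,.
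$$
If $\Ex\bigl((Y^-)^2\bigr)<\infty$, this condition is also necessary.
\end{thm}

\begin{proof}
(a) Here $\mu_-$ is defective, so $|\psi_-|\asymp1$ and $|\psi_+|\asymp|\psi|$.
Use Lemma \ref{lem:ladder} and \eqref{eq:basic}.

(b) Both $\mu_\pm$ are proper. Their renewal measures satisfy
$\Uu_\pm([0,y])\le C(1+y)$ by \eqref{eq:wald}. By duality
\cite[\S\S XII.2--3]{Fe},
$$
\mu_\pm(B)=\int\Prob[\pm Y-w\in B]\;\Uu_\mp(dw)\,,\qquad B\subset(0,\infty)\,.
$$
Therefore
\begin{equation}\label{eq:dual}
\int\min\{y,x\}\,\mu_\pm(dy)\le C\,\Ex\bigl((1+Y^\pm)\min\{Y^\pm,x\}\bigr)\,.
\end{equation}
For the upper sign and $x\ge1$, the right side is at most $Cg(x)$. By
\eqref{eq:basic}, $|\psi_+(t)|\le C\,t\,g(1/t)$, and sufficiency follows from Lemma
\ref{lem:ladder}.

Now let $\Ex\bigl((Y^-)^2\bigr)<\infty$. By \eqref{eq:dual}, $\mu_-$ has finite
mean, so $|\psi_-(t)|\le Ct$. For $y\ge0$ we have $0\le y-\sin y\le y^2$, and
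$y-\sin y\ge(1-\sin1)\,y$ if $y\ge1$. Since $Y$ is centered,
$$
\im\psi(t)=\Ex(tY-\sin tY)\ge(1-\sin1)\,t\,\Ex(Y;Y>1/t)-t^2\,\Ex\bigl((Y^-)^2\bigr)\,.
$$
Also $\re\psi(t)\ge\frac13t^2\,\Ex(Y^2;0<Y\le1/t)$. Using \eqref{eq:basic}, we get
for small $t>0$
$$
t^2g(1/t)\le C\bigl(|\psi(t)|+t^2\bigr)\le C\,|\psi(t)|\le C\,t\,|\psi_+(t)|\,.
$$
Thus $|\psi_+(t)|\asymp t\,g(1/t)$, and Lemma \ref{lem:ladder} gives necessity.
\end{proof}

The moment conditions of \cite{PW1} imply $m(x)=O(\sqrt x\,)$, resp.\
$g(x)=O(\sqrt x\,)$, so they are special cases. If $Y$ is centered, $Y^-$ is square
integrable and $\Prob[Y>x]\asymp x^{-3/2}(\log x)^b$, then (b) shows that the walk
is recurrent exactly for $b\le1/2$.

Our last example shows that, when both tails are heavy, even their exact leading
terms need not determine the answer.

\begin{exa}\label{ex:critical}
Let $1/2<\al<1$, $\gamma>0$ and $a,b\in\R$. Suppose that for large $x$
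$$
\Prob[Y>x]=x^{-\al}(\log x)^b\AND
\Prob[Y<-x]=\Bigl(\gamma+\frac a{\log x}\Bigr)x^{-\al}(\log x)^b\,.
$$
We claim that the walk is recurrent for $\gamma<-\cos\pi\al$ and transient for
$\gamma>-\cos\pi\al$, while for $\gamma=-\cos\pi\al$ it is recurrent if and only if
$$
b+\frac a{\pi\sin\pi\al}\le\frac12\,.
$$

Put $\lambda=\log(1/t)$ and
$I_b=-it\int_e^\infty e^{itx}x^{-\al}(\log x)^b\,dx$. Integration by parts gives
$\psi(t)=I_b+\gamma\overline{I_b}+a\overline{I_{b-1}}+O(t)$. Turning the path of
integration to the imaginary axis, we find
$$
\begin{aligned}
I_b&=t^\al e^{-i\pi\al/2}\int_{et}^\infty e^{-y}y^{-\al}
\bigl(\lambda+\log y+i\pi/2\bigr)^b\,dy+O(t)\\
&=R(t)\,e^{-i\phi_t}\bigl(1+O(\lambda^{-2})\bigr)\,,
\end{aligned}
$$
where $\phi_t=\frac\pi2(\al-b/\lambda)$, and $R(t)\sim\Gamma(1-\al)\,t^\al\lambda^b$
is real. (Expand the power to first order for $|\log y|\le\lambda/2$; the rest of
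the integral is bounded by a positive power of $t$.) The same expansion gives
$I_{b-1}=I_b\bigl(\lambda^{-1}+O(\lambda^{-2})\bigr)$. With
$\gamma_t=\gamma+a/\lambda$, it follows that $|\psi(t)|\asymp t^\al\lambda^b$ and
$$
\theta(t)=\arctan\Bigl(\frac{1-\gamma_t}{1+\gamma_t}\,\tan\phi_t\Bigr)
+O(\lambda^{-2})\,.
$$
Corollary \ref{cor:monotone} applies, with integrand
$t^{-\al-2\theta(0+)/\pi+o(1)}$. The limit $\theta(0+)$ is strictly decreasing in
$\gamma$ and equals $\frac\pi2(1-\al)$ at $\gamma=-\cos\pi\al$. This settles the
non-critical cases. At the critical value, Taylor's formula gives
$$
\frac2\pi\,\theta(t)=1-\al-\Bigl(b+\frac{2a}{\pi\sin\pi\al}\Bigr)\frac1\lambda
+O(\lambda^{-2})\,.
$$
The integrand is then comparable with $t^{-1}\lambda^{-2b-2a/(\pi\sin\pi\al)}$,
which proves the claim.
\end{exa}

\section{Appendix: truncated moments}\label{sect:appendix}

Here $\mu_1,\mu_2\ne\de_0$ are arbitrary laws on $[0,\infty)$,
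$f_k=\re(1/\psi_k)$, and $J$ is the integral \eqref{eq:J}.

\begin{lem}\label{lem:lower}
If $J=\infty$, then $\int_{0+}f_1(t)f_2(t)\,dt=\infty$.
\end{lem}

\begin{proof}
There is an absolute $c>0$ such that, for each $y\ge0$, the inequality
$1-\cos sy\ge c\min\{1,y^2\}$ holds for all $s\in[1/2,1]$ outside a set of measure
at most $1/8$. For $y\le1$ this is clear. For $y>1$, the set of $s\in[1/2,1]$ for
which $sy$ is within $1/48$ of $2\pi\Z$ consists of at most $3y$ intervals, each of
length at most $1/(24y)$. Consequently, for all $y,z\ge0$,
$$
\int_{1/2}^1(1-\cos sy)(1-\cos sz)\,ds\ge c\,\min\{1,y^2\}\min\{1,z^2\}\,.
$$
Replace $y,z$ by $y/x,z/x$ and integrate with respect to $\mu_1(dy)\,\mu_2(dz)$:
$$
\int_{1/(2x)}^{1/x}\re\psi_1(t)\,\re\psi_2(t)\,dt\ge c\,\frac{v_1(x)\,v_2(x)}{x^5}\,.
$$
For $0<t\le1/x$ we have $|\psi_k(t)|\le2m_k(x)/x$. As
$f_k=|\psi_k|^{-2}\re\psi_k$, we get for $x\ge1/\ep$
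$$
\int_{1/(2x)}^{1/x}f_1(t)f_2(t)\,dt\ge
c\,\frac{v_1(x)\,v_2(x)}{x\,m_1(x)^2\,m_2(x)^2}\,.
$$
Integrate against $dx/x$ over $[1/\ep,\infty)$. The left side gives at most
$(\log2)\int_0^\ep f_1f_2$, and the right side diverges.
\end{proof}

\begin{lem}\label{lem:growth}
If both laws have infinite mean and $m_1(x)\,m_2(x)=O(x)$, then $J=\infty$.
\end{lem}

\begin{proof}
Let $M_k(x)=\int_0^xv_k(u)\,u^{-2}\,du$. The integral
$\int_0^x\min\{1,y^2/u^2\}\,du$ equals $x$ if $y\ge x$, and $2y-y^2/x$ if $y<x$.
Hence $m_k\le M_k\le2m_k$. The functions $M_k$ are continuously differentiable
with positive derivative, and they tend to $\infty$. So we may take
$s=\log(M_1M_2)$ as a new variable and write $x=x(s)$. The hypothesis says that
$1/x(s)\le Ce^{-s}$ for large $s$.

Consider the positive continuous functions $b_k=e^{-s}v_k/M_k$ of $s$. Since
$d\log M_k=b_ke^s\,dx/x^2$, we have
\begin{equation}\label{eq:change}
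\frac{dx}{x^2}=\frac{e^{-s}\,ds}{b_1+b_2}\,,\qquad
d\log M_k=\frac{b_k\,ds}{b_1+b_2}\,,\qquad
\frac{v_1v_2\,dx}{x^2M_1^2M_2^2}=\frac{b_1b_2\,ds}{b_1+b_2}\,.
\end{equation}
The functions $e^{2s}b_1=v_1M_2$ and $e^{2s}b_2=v_2M_1$ are non-decreasing, so
\begin{equation}\label{eq:slow}
b_k(s')\le e^2\,b_k(s)\quad\text{for}\quad s-1\le s'\le s\,.
\end{equation}
Integrating the first identity of \eqref{eq:change} over $[s-1,s]$, we obtain
$$
\frac{e^{-s-2}}{b_1(s)+b_2(s)}\le\frac1{x(s-1)}\le Ce^{-s}\,.
$$
Thus $b_1+b_2\ge c$ for large $s$.

Suppose that $J<\infty$. By the third identity, $b=\min\{b_1,b_2\}$ is integrable
at $\infty$. By \eqref{eq:slow}, $b(s)\le e^2\int_s^{s+1}b\to0$. Since
$b_1+b_2\ge c$, we have $b_1(s)\ne b_2(s)$ for all large $s$. By continuity, the
minimum is eventually attained by one fixed index, say $b=b_1$. The second
identity now gives $d\log M_1\le c^{-1}b\,ds$ for large $s$. So $M_1$ is bounded,
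although $\mu_1$ has infinite mean. This contradiction proves the lemma.
\end{proof}

\end{document}
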